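\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Regularity via the neighbors of an edge:\\ a short proof of Nevo's theorem on claw free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a claw free graph whose complement has no induced $4$-cycle. Nevo proved that the square of its edge ideal $I$ has a linear resolution, and that $I$ has regularity $3$ unless the complement is chordal. We give a short self-contained proof. Both upper bounds come from one observation: the vertices outside an edge $ab$ that are adjacent to $a$ or $b$ cover all the other edges, and their pairwise products lie in $I^2:ab$. The only homological tools are the Koszul complex and the long exact sequence of $\Tor$.
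\end{abstract}

\section{Preliminaries}\label{sec:pre}
Let $k$ be any field and $S=k[V]$ the polynomial ring on a finite set of variables $V$. For a proper monomial ideal $J$, the Castelnuovo--Mumford regularity of $S/J$ is
$$\reg(S/J)=\max\{j-i:\ \Tor_i^S(S/J,k)_j\neq 0\}.$$
If $J\neq 0$ then $\reg(J)=\reg(S/J)+1$. If $J$ is generated in degree $d$, it has a linear resolution exactly when $\reg(S/J)\le d-1$. We write $(X)$ for the ideal generated by a set $X$. For a monomial $m$, the colon ideal $J:m$ is generated by the monomials $g/\gcd(g,m)$, where $g$ runs over any set of monomials generating $J$. Our upper bounds use only the following standard facts.

\begin{lemma}\label{lem:tools}
Let $J$ be a proper monomial ideal.

(a) If $J$ is generated by variables then $\reg(S/J)=0$. If it is generated by variables and one monomial of degree $2$ then $\reg(S/J)\le 1$.

(b) For every monomial $m\notin J$,
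$$\reg(S/J)\le\max\{\reg(S/(J:m))+\deg(m),\ \reg(S/(J+(m)))\}.$$
\end{lemma}
\begin{proof}
In (a) the minimal generators of $J$ form a regular sequence, so their Koszul complex resolves $S/J$. For (b), apply the long exact sequence of $\Tor$ to
$0\to (S/(J:m))(-\deg(m))\to S/J\to S/(J+(m))\to 0$.
\end{proof}

Let $G=(V,E)$ be a simple graph, $G^c$ its complement, and $N(a)$ the set of neighbors in $G$ of a vertex $a$. We identify an edge $\{a,b\}$ with the monomial $ab$, so the \emph{edge ideal} of $G$ is $I=I(G)=(E)$. The graph $G$ is \emph{claw free} if no vertex has three pairwise nonadjacent neighbors. A graph is \emph{chordal} if all its induced cycles are triangles. As in \cite{Nevo}, $\mathcal{CF}$ denotes the family of claw free graphs $G$ such that $G^c$ has no induced $4$-cycle $C_4$. The condition on $G^c$ says that any two disjoint edges of $G$ are joined by an edge of $G$.

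Nevo \cite{Nevo} determined the regularity of $I$ and of $I^2$ for $G\in\mathcal{CF}$, using Hochster's formula and the topology of the lcm-lattice. Dao, Huneke and Schweig \cite[Section 3]{DHS} gave a shorter proof that $\reg(I)\le 3$. They apply Lemma \ref{lem:tools}(b) to a vertex of maximal degree, and then use Fr\"oberg's theorem \cite{Froberg} that an edge ideal has a linear resolution iff the complementary graph is chordal. For $I^2$ the closest work is that of Banerjee \cite{Banerjee}. He reduces the problem to the ideals $I^2:ab$, polarizes them to obtain new graphs, excludes induced cycles of length at least $4$ from the complements of these graphs, and again applies Fr\"oberg's theorem. His result covers all powers $I^q$ with $q\ge 2$ and a larger family of graphs; see also \cite{BKH}. More recently, for graphs with no induced $C_4$ in the complement, the formula $\reg(I^q)=\max\{2q,\reg(I)+q-1\}$ was proved by Minh and Vu \cite{MV} for $q=2,3$ and by Dupont Garc\'{\i}a \cite{Dupont} for all $q$, in both cases through local cohomology. H\`a \cite{Ha} showed independently that all large powers of such ideals have linear resolutions.

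Our aim is a short proof of the original theorem, not of these generalizations. From \cite{DHS} we keep the induction on vertices, and from \cite{Banerjee} the induction on edges and the formula for $I^2:ab$. What we add is the description of this ideal in Section \ref{sec:why}. It bounds the regularity of the ideal directly, as shown in Section \ref{sec:colon}, and this single bound drives both inductions. Thus the upper bounds need no Fr\"oberg theorem, no polarization, no analysis of induced cycles and no simplicial homology. The lower bound is a dimension count, given in Section \ref{sec:cycles}. In Section \ref{sec:claw} we combine these steps to obtain:

\begin{theorem}\cite[Theorem 1.2]{Nevo}\label{thm:main}
For every $G\in\mathcal{CF}$ the following hold.

(1) The ideal $I(G)^2$ has a linear resolution.

(2) $\reg(I(G))=3$ unless $G^c$ is chordal.
\end{theorem}

\section{What do the hypotheses give?}\label{sec:why}
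For an edge $ab$ of $G$ put
$$K_{ab}=(N(a)\cup N(b))-\{a,b\},\qquad Q_{ab}=I+(uv:\ u\in N(a),\ v\in N(b)).$$
Here $u=v$ is allowed. By the \emph{generators} of $Q_{ab}$ we mean the edges of $G$ and these products $uv$; all of them have degree $2$. Each of the two hypotheses on $G$ is used just once, in the next lemma.

\begin{lemma}\label{lem:clique}
Let $G\in\mathcal{CF}$ and $ab\in E$.

(i) Every generator of $Q_{ab}$ other than $ab$ is divisible by a vertex of $K_{ab}$.

(ii) If $u,v\in K_{ab}$ are distinct then $uv\in Q_{ab}$.
\end{lemma}
\begin{proof}
(i) If an edge shares exactly one vertex with $ab$, its other vertex is in $K_{ab}$. An edge disjoint from $ab$ is joined to $ab$ by an edge, since $G^c$ has no induced $C_4$, so it too has a vertex in $K_{ab}$. If $u\in N(a)$ and $v\in N(b)$ both lie outside $K_{ab}$, then $u=b$ and $v=a$.

(ii) If one of $u,v$ is adjacent to $a$ and the other to $b$, then $uv$ is a generator. Otherwise, by symmetry, both are adjacent to $a$ and neither is adjacent to $b$. Claw freeness, applied to the three neighbors $b,u,v$ of $a$, then gives $uv\in E$.
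\end{proof}

So, apart from $ab$ and some squares, the generators of $Q_{ab}$ are the edges of a graph whose vertices split into the clique $K_{ab}$ and an independent set. Part (i) is a familiar remark, see e.g.\ \cite[Section 3.1]{Ha}; the simplification comes from pairing it with (ii).

\section{Colon ideals}\label{sec:colon}
The following formula holds for every graph. It is the case $s=1$ of \cite[Theorems 6.1, 6.5 and 6.7]{Banerjee}.

\begin{lemma}\label{lem:colon}
If $ab\in E$ then $I^2:ab=Q_{ab}$.
\end{lemma}
\begin{proof}
We have $abI\subseteq I^2$, and $ab\cdot uv=(au)(bv)\in I^2$ for $u\in N(a)$ and $v\in N(b)$. Conversely, let $m\notin I$ be a monomial with $abm\in I^2$. List the variables of $m$ with multiplicity, and append $a$ and $b$. Two disjoint pairs of entries in this list form edges. As $m\notin I$, each pair uses an appended entry. Hence the two edges are $au$ and $bv$ with $uv\mid m$, and $m\in Q_{ab}$.
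\end{proof}

Banerjee and Nevo \cite{BN} study this ideal, after polarization, by taking colons by the common neighbors of $a$ and $b$. We take colons by all the vertices of $K_{ab}$, in any order. Lemma \ref{lem:clique} forces each of these colon ideals to be generated by variables.

\begin{proposition}\label{prop:key}
Let $G\in\mathcal{CF}$, $ab\in E$ and $X\subseteq V$. Then $J=Q_{ab}+(X)$ satisfies $\reg(S/J)\le 1$.
\end{proposition}
\begin{proof}
Use downward induction on $|X|$. If $K_{ab}\subseteq X$ then $J=(ab)+(X)$ by Lemma \ref{lem:clique}(i), and Lemma \ref{lem:tools}(a) applies. Otherwise pick $u\in K_{ab}-X$. By induction $\reg(S/(J+(u)))\le 1$, so by Lemma \ref{lem:tools} it suffices to show that $J:u$ is generated by variables.

The elements of $X$, and the generators of $Q_{ab}$ divisible by $u$, contribute variables to $J:u$. Any other generator $g$ of $Q_{ab}$ contributes $g$ itself, and by Lemma \ref{lem:clique}(i) either $g=ab$ or $g$ is divisible by a vertex of $K_{ab}-\{u\}$. But $J:u$ contains $a$ or $b$, because $u$ is adjacent to one of them, and it contains $K_{ab}-\{u\}$ by Lemma \ref{lem:clique}(ii). Thus $g$ is a multiple of a variable in $J:u$.
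\end{proof}

For example, let $G$ be the $5$-cycle $(a,b,c,d,e)$. Then $K_{ab}=\{c,e\}$ and $Q_{ab}=I+(ce)$, and the proof for $X=\emptyset$ reads
$$Q_{ab}:c=(b,d,e),\qquad (Q_{ab}+(c)):e=(a,c,d),\qquad Q_{ab}+(c,e)=(ab,c,e).$$

\section{Cycles in the complement}\label{sec:cycles}
The lower bound is the easy direction of Fr\"oberg's theorem \cite{Froberg}. For completeness we include the usual argument, phrased in terms of the Koszul complex.

\begin{proposition}\label{prop:lower}
If $G^c$ is not chordal then $\reg(S/I)\ge 2$.
\end{proposition}
\begin{proof}
Let $W\subseteq V$ induce a cycle of length $n\ge 4$ in $G^c$. Compute $\Tor^S(S/I,k)$ as the homology of the Koszul complex $(S/I)\otimes_k\bigwedge k^V$. Its part of multidegree $\prod_{w\in W}w$ has one basis element $(\prod_{w\in A}w)\otimes e_{W-A}$, in homological degree $n-|A|$, for each $A\subseteq W$ containing no edge of $G$. These sets $A$ are the cliques of the cycle: the empty set, $n$ vertices and $n$ edges. So this part of the complex is
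$$0\longrightarrow k\longrightarrow k^n\longrightarrow k^n\longrightarrow 0,$$
in homological degrees $n,n-1,n-2$. The map $k\to k^n$ is nonzero, since $I$ contains no variable. Hence the map $k^n\to k^n$ has a nonzero kernel, and so is not onto. Therefore $\Tor^S_{n-2}(S/I,k)_n\neq 0$.
\end{proof}

\section{Claw free graphs}\label{sec:claw}
We apply Proposition \ref{prop:key} twice, first adding vertices to $I$ and then adding edges to $I^2$.

\begin{theorem}\label{thm:first}
If $G\in\mathcal{CF}$ then $\reg(S/I)\le 2$.
\end{theorem}
\begin{proof}
We show that $J=I+(X)$ satisfies $\reg(S/J)\le 2$ for every $X\subseteq V$, by downward induction on $|X|$. If $X$ meets every edge then $J=(X)$ and Lemma \ref{lem:tools}(a) applies. Otherwise pick an edge $ab$ disjoint from $X$. Since $I\subseteq Q_{ab}\subseteq I+(N(a))$,
$$J:a=I+(X\cup N(a))=Q_{ab}+(X\cup N(a)).$$
So $\reg(S/(J:a))\le 1$ by Proposition \ref{prop:key}, while $\reg(S/(J+(a)))\le 2$ by induction. Now apply Lemma \ref{lem:tools}(b) with $m=a$.
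\end{proof}

\begin{theorem}\label{thm:second}
If $G\in\mathcal{CF}$ then $\reg(S/I^2)\le 3$.
\end{theorem}
\begin{proof}
We show that $J=I^2+(F)$ satisfies $\reg(S/J)\le 3$ for every $F\subseteq E$, by downward induction on $|F|$. If $F=E$ then $J=I$ and Theorem \ref{thm:first} applies. Otherwise pick $ab\in E-F$. For $f\in F$, the monomial $f/\gcd(f,ab)$ is either a variable or the edge $f$, which lies in $Q_{ab}$. Hence, by Lemma \ref{lem:colon},
$$J:ab=Q_{ab}+(X)\quad\text{for some } X\subseteq V.$$
So $\reg(S/(J:ab))\le 1$ by Proposition \ref{prop:key}, while $\reg(S/(J+(ab)))\le 3$ by induction. Now apply Lemma \ref{lem:tools}(b) with $m=ab$.
\end{proof}

As $I^2$ is generated in degree $4$, Theorem \ref{thm:second} gives part (1) of Theorem \ref{thm:main}. If $G^c$ is not chordal, Theorem \ref{thm:first} and Proposition \ref{prop:lower} give $\reg(S/I)=2$, that is, $\reg(I)=3$, which is part (2).

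\end{document}
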